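\documentclass[10pt]{amsart}

\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}

\newtheorem{Ex}[thm]{Example}
\newtheorem{Ques}[thm]{Question}

\newcommand{\pr}[1]{{{\bf P}^{#1}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\II}{{\mathcal{I}}}
\newcommand{\JJ}{{\mathcal{J}}}
\newcommand{\CC}{{\bf C}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{The values of the resurgence in the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which real numbers are resurgences of homogeneous ideals
of $\CC[\pr2]$. They are the rational numbers in $[1,2)$, together with
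the quadratic irrationals $\rho$ in $[1,2)$ whose conjugate has absolute
value at least $\rho$. Each is attained by an ideal of fat points, and each
rational value by a reduced set of points. We also show that for an ideal of
fat points in $\pr2$ with multiplicities $m_i$, either all powers are
symbolic or the resurgence is at least $1+1/\sum m_i^2$. This answers
a question of Bocci and Harbourne affirmatively for fat points in the plane.
We show that the answer is negative for fat points in $\pr N$ for every $N\ge3$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $R=\CC[x_0,\ldots,x_N]=\CC[\pr N]$, let $M=(x_0,\ldots,x_N)$, and consider
a homogeneous ideal $0\neq I\subsetneq R$, with symbolic powers
$$I^{(m)}=R\cap\bigcap_{P\in{\rm Ass}(R/I)}I^mR_P.$$
The basic examples are the ideals $I(Z)=\bigcap_iI(p_i)^{m_i}$ of
{\it fat point} subschemes $Z=m_1p_1+\cdots+m_np_n$ of $\pr N$, for which
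$I(Z)^{(m)}=I(mZ)$. The {\it containment problem} asks for the pairs $(m,r)$ with
$I^{(m)}\subseteq I^r$. By \cite{ELS,HoH}, these include all pairs with $m\ge Nr$.
The following invariants measure how much more is true for a given ideal:
\begin{itemize}
\item[$\bullet$] the {\it resurgence}
$\rho(I)=\sup\{m/r: I^{(m)}\not\subseteq I^r\}$ of \cite{BH1};
\item[$\bullet$] the {\it asymptotic resurgence}
$\rho_a(I)=\sup\{m/r: I^{(mk)}\not\subseteq I^{rk}\hbox{ for all }k\gg0\}$ of \cite{GHV};
\item[$\bullet$] the {\it Waldschmidt constant}
$\gamma(I)=\lim_{m\to\infty}\alpha(I^{(m)})/m$, where $\alpha$ is the
least degree of a nonzero element.
\end{itemize}
One always has $1\le\rho_a(I)\le\rho(I)\le N$.

Bocci and Harbourne \cite{BH2} computed $\rho(I)$ for points on a smooth conic and for
up to nine generic points of $\pr2$. Other special configurations have been treated
since; see, for example, \cite{DHN}. There are also some general results.
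DiPasquale, Francisco, Mermin and Schweig \cite{DFMS} expressed $\rho_a(I)$ in terms of
Rees valuations, and DiPasquale and Drabkin \cite{DD} showed that $\rho(I)$ is rational if it
exceeds $\rho_a(I)$ or if the symbolic Rees algebra is Noetherian.
Bisui, H\`a and Mahato \cite{BHM} recently proved that the resurgence of a radical
ideal of big height $h\ge2$ is less than $h$. Finally, Nagata's conjecture has now been
proved by OpenAI \cite{O} (see also \cite{T} and \cite[Theorem 1.2]{Ito}).
We will use it in the following form.

\begin{thm}[\cite{O}]\label{nagata}
A nonzero form on $\pr2$ with multiplicity at least $m$ at each of $s\ge10$ very general
points has degree at least $m\sqrt s$.
\end{thm}

Together with \cite{BH1}, this shows that $\binom{t+1}{2}\ge10$ very general
points have resurgence $\sqrt{2t/(t+1)}$, so irrational values occur.
These results leave open which numbers are resurgences.
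Our main theorem settles this for $N=2$.

\begin{thm}\label{main}
The following are equivalent for a real number $\rho$:
\begin{itemize}
\item[(a)] $\rho=\rho(I)$ or $\rho=\rho_a(I)$ for some homogeneous ideal
$0\ne I\subsetneq\CC[\pr2]$;
\item[(b)] $\rho=\rho(I(Z))=\rho_a(I(Z))$ for some fat point subscheme $Z\subset\pr2$;
\item[(c)] $\rho=\rho_a(I(Z))$ for some reduced finite set $Z\subset\pr2$;
\item[(d)] $1\le\rho<2$, and $1/\rho=u+\sqrt D$ for some non-negative rational numbers $u$ and $D$.
\end{itemize}
When $\rho$ is rational, the scheme $Z$ in (b) can be taken to be reduced.
\end{thm}

Condition (d) says that $\rho\in[1,2)$ is either rational, or quadratic with a conjugate
of absolute value at least $\rho$. Thus $\sqrt2$, $\sqrt3$ and $\sqrt5-1$ are
resurgences in the plane, while $\sqrt[3]2$ and the golden ratio are not.
The proof also shows that $\rho(I)$ and $\rho_a(I)$ lie in the field $\QQ(\gamma(I))$,
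so they are rational as soon as $\gamma(I)$ is.

Our second theorem concerns the smallest value. Bocci and Harbourne
\cite[Question 5.2]{BH2} asked whether $\rho(I)=1$ forces all powers of $I$ to be symbolic.
This fails for a monomial ideal \cite[Remark 3.5]{DD}.
Harbourne, Kettinger and Zimmitti \cite{HKZ} proved it for reduced sets of points,
and raised it again for fat points \cite[Section 4]{HKZ}.
In the plane we obtain a quantitative answer.

\begin{thm}\label{gap}
Let $I$ be the ideal of $0\ne m_1p_1+\cdots+m_np_n\subset\pr2$, and let $e=\sum_im_i^2$.
Then either $I^{(r)}=I^r$ for all $r\ge1$, or $\rho(I)\ge\rho_a(I)\ge(e+1)/e$.
\end{thm}

The bound is attained by any odd number $n\ge3$ of points on a smooth conic
\cite[Theorem 3.4]{BH2}. In contrast, for each $N\ge3$ we give a fat point subscheme of
$\pr N$ with $\rho(I)=1$ and $I^{(r)}\neq I^r$ for all $r\ge2$.

Section \ref{bg} collects the bounds we need. In Section \ref{arbitrary} we
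use Zariski decompositions and multiplier ideals to show that condition (d) is necessary.
For the converse, Section \ref{genpts} extends Theorem \ref{nagata} to certain trapezoids, and
Section \ref{lines} uses this to build schemes with a prescribed Waldschmidt constant.
These schemes contain a large grid, so their regularity is high. Moving points off
the grid one at a time lowers the regularity without changing the Waldschmidt constant, and
at the right moment the upper and lower bounds for the resurgence coincide.
Theorem \ref{gap} is proved in Section \ref{one}, and Section \ref{quests}
contains the examples in higher dimension.

\section{Background}\label{bg}

Until Section \ref{quests} we take $N=2$. If $M$ is an associated prime of $I$, then
$I^{(m)}=I^m$ for all $m$ and $\rho(I)=\rho_a(I)=1$. So we assume that $I$ is saturated.
Then $I=FJ$, where $F$ is a form (possibly constant) and $J$ is either $R$ or a saturated ideal of
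height 2. It follows that $I^{(m)}$ is the saturation of $I^m$.

Let $\II$ be the ideal sheaf of $I$, and let $\pi:X\to\pr2$ be a sequence of blow ups of points such that
$\II\OO_X=\OO_X(-E)$ for a divisor $E$. Let $L$ be the pullback of a general line.
When $I=I(Z)$ for $Z=\sum m_ip_i$, we can just blow up the points $p_i$. Then $E$ is
$E_Z=\sum m_iE_i$, where $E_i$ is the exceptional curve over $p_i$.

The Brian\c con--Skoda theorem \cite[Chapter 13]{HS} says that
$\overline{\mathfrak a^{\,r+d-1}}\subseteq\mathfrak a^r$ for an ideal $\mathfrak a$ of a regular ring
of dimension $d$, the bar denoting integral closure. Applied on $\pr2$, it gives
\begin{equation}\label{sandwich}
H^0(X,tL-(m+1)E)\subseteq I^{(m)}_t\subseteq H^0(X,tL-mE).
\end{equation}
Hence, for real $t$, the class $tL-E$ is big if and only if $t>\gamma(I)$.
For such $t$ we write $tL-E=P_t+N_t$ for the Zariski decomposition \cite[Section 2.3.E]{L}.
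Thus $P_t$ is nef and big, $P_t^2$ is the volume of $tL-E$, and $N_t$ is an effective divisor
whose components are orthogonal to $P_t$ and have negative definite intersection matrix.
Moreover, $N_t\le C$ for every effective $\RR$-divisor $C$ such that $tL-E-C$ is nef.
This last property shows that each coefficient of $N_t$ is a non-increasing convex function of $t$.

By a {\it valuation} we mean a $\ZZ$-valued valuation $v$ of the fraction field of $R$
which is non-negative on $R$ and positive on $I$. We write $v(I)$ for its least value on $I$, and set
$$\gamma_v(I)=\lim_{m\to\infty}v(I^{(m)})/m=\inf_{m\ge1}v(I^{(m)})/m.$$
Since $I^{2r}\subseteq I^{(2r)}\subseteq I^r$, we have $v(I)/2\le\gamma_v(I)\le v(I)$.
The next lemma is due to \cite{DFMS}, \cite{DD} and \cite{HKZ}; we include the short proof.

\begin{lem}\label{rees}
The number $\rho_a(I)$ is the maximum of $v(I)/\gamma_v(I)$ over all valuations $v$.
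If $\rho(I)>\rho_a(I)$, then $\rho(I)$ is rational and less than 2.
\end{lem}

\begin{proof}
If $m/r<v(I)/\gamma_v(I)$, then $v(I^{(mk)})<v(I^{rk})$ for $k\gg0$.
Thus $\rho_a(I)\ge v(I)/\gamma_v(I)$ for all $v$. Let $c$ be the largest of these ratios among the
finitely many Rees valuations of $I$. If $m\ge c(r+2)$, then $v(I^{(m)})\ge(r+2)v(I)$ for each
Rees valuation, so $I^{(m)}\subseteq\overline{I^{r+2}}\subseteq I^r$. Hence $\rho_a(I)=c$.
It also follows that for $c'>c$ there are only finitely many pairs with $m/r\ge c'$ and
$I^{(m)}\not\subseteq I^r$. So if $\rho(I)>c$, then $\rho(I)=m/r$ for one of these pairs,
and $m<2r$ by \cite{ELS,HoH}.
\end{proof}

Given a valuation $v$, let $\kappa=v(M)$, and let $w$ be the (possibly trivial) restriction of $v$ to the
function field of $\pr2$. For a divisor or an ideal sheaf on $\pr2$ or $X$, we evaluate $w$ using local equations
at the center of $w$, and we extend linearly to $\RR$-divisors. If $v(x_i)=\kappa$, then the center of $w$
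lies in the chart $x_i\ne0$. Therefore every nonzero form $f$ satisfies
\begin{equation}\label{vform}
v(f)=\kappa\deg f+w(\dv f).
\end{equation}

\begin{lem}\label{phi}
We have $\gamma_v(I)=\inf_{t>\gamma(I)}\phi(t)$, where $\phi(t)=\kappa t+w(E)+w(N_t)$.
\end{lem}

\begin{proof}
Let $0\ne f\in I^{(m)}_d$. The divisor $C=\frac1m\pi^*\dv f-E$ is effective, and $tL-E-C$ is nef for $t>d/m$.
For such $t$ we get $N_t\le C$, so $\phi(t)\le v(f)/m+\kappa(t-d/m)$ by \eqref{vform}.
Thus $\inf\phi\le\gamma_v(I)$.

Conversely, let $t>\gamma(I)$ be rational. Since $P_t$ is nef and big, there is an effective divisor $G$ such that
$P_t-G/k$ is ample for $k\gg0$. A multiple of this class has a member not containing the center of $w$.
So for some $m$ there is a form $f$ of degree $mt$ with $\pi^*\dv f\ge mE$ and $v(f)=m(\phi(t)+w(G)/k)$.
By \eqref{sandwich}, $f^j\in I^{(mj-1)}$ for all $j$. Letting $j$ and then $k$ tend to infinity gives
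$\gamma_v(I)\le\phi(t)$. This extends to real $t$, because $\phi$ is convex and hence continuous.
\end{proof}

We say that a fat point subscheme $Z$ is {\it independent in degree $t$} if it imposes independent conditions on
forms of degree $t$. This property passes to subschemes and to higher degrees.
Part (a) of the next lemma is from \cite{BH1}, and part (b) is a variant of a bound in \cite{GHV}.

\begin{lem}\label{bounds}
Let $I=I(Z)$ for a fat point subscheme $Z$, and let $b$ be a positive integer.
\begin{itemize}
\item[(a)] If $Z$ is independent in degree $b-1$, then $I^r_t=I^{(r)}_t$ for $t\ge rb$, and $\rho(I)\le b/\gamma(I)$.
\item[(b)] If $\II(b)$ is globally generated, then $\rho_a(I)\le b/\gamma(I)$.
\item[(c)] Let $z\notin Z$ be a point at which all elements of $I_{b-1}$ vanish. Suppose that
$\beta L-E_Z-C$ is nef for some $\beta\in\RR$ and some effective $\RR$-divisor $C$ whose support misses $z$.
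Then $\rho_a(I)\ge b/\beta$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The hypothesis means that $\reg(I)\le b$, so the first claim is \cite[Lemma 2.3.3(c)]{BH1}.
If $m\gamma(I)\ge rb$, then $m\ge r$ and $\alpha(I^{(m)})\ge rb$, so $I^{(m)}\subseteq I^r$.

(b) For every valuation, $v(I)\le\kappa b+w(E)$ by \eqref{vform}, while
$\gamma_v(I)\ge\kappa\gamma(I)+w(E)$ by Lemma \ref{phi}. Since $b\ge\gamma(I)$, the claim follows from Lemma \ref{rees}.

(c) Choose coordinates with $z=(1:0:0)$, and let $v$ be the monomial valuation with weights $1,b+1,b+1$.
On forms, $v(f)=\deg f+b\mult_zf$. Every form in $I$ has degree at least $b$ or vanishes at $z$, so $v(I)\ge b$.
For $t>\beta$ the class $tL-E_Z$ is big and $N_t\le C$, so $\phi(t)=t$. Thus $\gamma_v(I)\le\beta$,
and we apply Lemma \ref{rees}.
\end{proof}

\section{Arbitrary Ideals in the Plane}\label{arbitrary}

In this section we show that (a) implies (d) in Theorem \ref{main}. It is well known that $N_t$ is piecewise linear
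in $t$ and that $\gamma(I)$ has degree at most 2 over $\QQ$; see \cite{KLM}. We need in addition to keep track of signs.

\begin{lem}\label{quadratic}
For every valuation $v$, the number $\gamma_v(I)$ lies in $\QQ(\gamma(I))$ and has the form
$u+\sqrt D$ with $u$ and $D$ rational and non-negative.
\end{lem}

\begin{proof}
Write $\gamma=\gamma(I)$. The support of $N_t$ decreases as $t$ increases, and its number of components is less than
the Picard number of $X$. So $(\gamma,\infty)$ is a finite union of intervals on each of which the support is constant.
On such an interval $P_t=tL'-E'$, where $L'$ and $E'$ are the projections of $L$ and $E$ to the orthogonal
complement of the components of $N_t$. The coefficients of $N_t$ are therefore affine functions of $t$ defined over $\QQ$,
and so is the function $\phi$ of Lemma \ref{phi}.

If the infimum of $\phi$ is attained, then it is attained on a constant piece or at a point where two different
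affine pieces meet, and so it is rational. Otherwise, since $\phi\ge0$, the infimum is $\phi_0+\phi_1\gamma$, where
$\phi(t)=\phi_0+\phi_1t$ on the first interval and $\phi_1>0$. Here $\phi_0\ge0$, because on that interval
$\phi(t)-\kappa t$ is non-negative and non-increasing.

On the first interval write $P_t^2=A((t-u_0)^2-D_0)$, where $A=L'^2$, $u_0=L'\cdot E'/A$ and $D_0$ are rational.
Note that $A=1-(L-L')^2\ge1$. The volume is continuous and $\gamma L-E$ is not big, so $(\gamma-u_0)^2=D_0$. Also
$$A(t-u_0)=P_t\cdot L'=P_t\cdot L=t-(E+N_t)\cdot L$$
lies between $0$ and $t$. Letting $t$ tend to $\gamma$ gives $0\le\gamma-u_0\le\gamma$.
Thus $\gamma=u_0+\sqrt{D_0}$ with $u_0\ge0$, and
$\gamma_v(I)=\phi_0+\phi_1\gamma=(\phi_0+\phi_1u_0)+\sqrt{\phi_1^2D_0}$.
\end{proof}

For radical ideals the next lemma follows from \cite[Theorem 1.4]{BHM}. We need it without that hypothesis.
The device of splitting off the integral part of a divisor before applying a vanishing theorem goes back to \cite{EV},
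and is also used in \cite[Section 5]{BHM}. We write $\JJ$ for multiplier ideals, and use their standard
properties \cite[Chapter 9]{L}.

\begin{lem}\label{strict}
For every valuation $v$ we have $v(I)<2\gamma_v(I)$.
\end{lem}

\begin{proof}
If $\kappa=0$, then $v(I)=w(E)\le\gamma_v(I)$ by \eqref{vform}, so assume $\kappa>0$. We may take $\pi$ to be a log resolution.
Fix an ample divisor $H$ on $X$, and let $\epsilon=1/(H\cdot L)\le1$. It is enough to show, for each nonzero form
$f\in I^{(m)}$, that
\begin{equation}\label{margin}
v(I)\le\tfrac2m\,v(f)-\epsilon\kappa.
\end{equation}

Write $\frac2m\dv f=\dv B+\Theta$, where $B$ is a form and $\Theta$ has coefficients in $[0,1)$.
Let $\delta=\deg\Theta$, so that $\frac2mv(f)=v(B)+\kappa\delta+w(\Theta)$. By Skoda's theorem,
$$\JJ(\Theta)(-\dv B)=\JJ(\tfrac2m\dv f)\subseteq\JJ(\II^2)\subseteq\II.$$

First suppose $\delta\ge1$, and let $d=\lfloor\delta\rfloor-1$. The ideal $\JJ(\Theta)$ defines a finite scheme,
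so $H^2(\JJ(\Theta)(d-2))=0$, and $H^1(\JJ(\Theta)(d-1))=0$ by Nadel vanishing.
Hence $\JJ(\Theta)(d)$ is globally generated, and it has a section $g$ with $w(\dv g)=w(\JJ(\Theta))$.
If $k\Theta$ is integral, subadditivity gives $\OO(-k\Theta)\subseteq\JJ(\Theta)^k$, so $w(\JJ(\Theta))\le w(\Theta)$.
Now $gB\in I$ and $v(gB)\le\frac2mv(f)-\kappa$, which proves \eqref{margin}.

Next suppose $\epsilon\le\delta<1$. Then $\Theta$ has multiplicity less than 1 at every point, so $\JJ(\Theta)$ is trivial.
Thus $B\in I$ and $v(B)\le\frac2mv(f)-\epsilon\kappa$.

Finally suppose $\delta<\epsilon$. Each coefficient of $\pi^*\Theta$ is at most $H\cdot\pi^*\Theta<1$, so
$\pi^*\dv B\ge2E$. In particular $B\in I$, by \eqref{sandwich}.
On a standard chart with coordinates $y_1,y_2$, let $g$ be the dehomogenization of $B$.
If $g$ vanishes to order $k$ along a prime divisor $G\subset X$, then $\pi^*(dg\wedge dy_i)$ vanishes along $G$ to order
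at least $k-1$. The order is at least $k$ if $G$ is exceptional, since $y_i$ is then constant on $G$.
Recall that $I=FJ$, and write $E=\pi^*\dv F+E_J$. Over the chart, each nonzero partial derivative $g'$ of $g$ therefore satisfies
$$\pi^*\dv g'+K_{X/\pr2}\ \ge\ 2E-\pi^*\dv F\ =\ \pi^*\dv F+2E_J.$$
By Skoda's theorem for the sheaf of $J$, it follows that $g'$ is a section of $\II$.
Using Euler's formula on each chart, we see that all three partial derivatives of $B$ lie in $I$, and then that $B\in MI$.
Thus $v(I)\le v(B)-\kappa$, and \eqref{margin} holds again.
\end{proof}

Lemmas \ref{rees}, \ref{quadratic} and \ref{strict} now give:

\begin{thm}\label{necessary}
For every homogeneous ideal $0\ne I\subsetneq\CC[\pr2]$, the numbers $\rho(I)$ and $\rho_a(I)$ lie in
$\QQ(\gamma(I))$ and satisfy condition (d) of Theorem \ref{main}. \qed
\end{thm}

\section{General Points}\label{genpts}

Here we prove the form of Nagata's inequality that our constructions require.

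Let $V$ be a finite dimensional space of Laurent polynomials in $x$ and $y$. We call $V$ {\it $(s,m)$-empty} if there are
$s$ distinct points of $(\CC^*)^2$ such that no nonzero element of $V$ has multiplicity at least $m$ at all of them.
The same then holds for $s$ general points. For a convex polygon $Q\subset\RR^2$, let $|Q|$ be its area, and let $V(Q)$ be
the span of the monomials with exponents in $Q$. The vertices of $Q$ need not be rational.

A convex polygon $P$ is {\it $s$-good} if $V(Q)$ is $(s,m)$-empty whenever $Q$ is a translate of a positive real multiple of $P$ and
$m$ is a positive integer with $sm^2>2|Q|$. It is {\it good} if it is $s$-good for all sufficiently divisible $s$.
These properties are unchanged by translation, by scaling and by ${\rm GL}_2(\ZZ)$.
We write $\Delta(p,q)$ for the triangle with vertices $(0,0)$, $(p,0)$ and $(0,q)$.
A segment has {\it lattice length} $\ell$ if its endpoints differ by $\ell$ times a primitive integer vector.

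The next two lemmas use known techniques. Cutting by a line is Dumnicki's method \cite{D}.
Passing to initial monomials and compressing a polygon along a lattice direction are basic steps in
OpenAI's work on Seshadri constants; see \cite[Sections 3 and 4]{Ito}. We give proofs of the statements we use.

\begin{lem}\label{initial}
Let $V\subset\CC[x,y]$ be finite dimensional, and fix a lexicographic order. Let $V_0$ be the span of the largest
monomials of the nonzero elements of $V$, or else the span of their smallest monomials. If $V_0$ is $(s,m)$-empty, then so is $V$.
\end{lem}

\begin{proof}
On the finitely many monomials occurring in $V$, the order is given by an integral weight. Hence $V_0$ is the
limit, in the Grassmannian, of the translates of $V$ under a one-parameter subgroup of $(\CC^*)^2$.
Being $(s,m)$-empty is an open condition, and it is invariant under the torus.
\end{proof}

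\begin{lem}\label{moves}
Let $P$ be a convex polygon.
\begin{itemize}
\item[(a)] If $P=\Delta(p,q)$ with $p$ and $q$ positive and rational, then $P$ is good.
\item[(b)] If a line cuts $P$ into two good polygons of equal area, then $P$ is good.
\item[(c)] Suppose $P$ is a triangle with a side of lattice length $\ell$, or is cut into two triangles by a segment of
lattice length $\ell$. If $\Delta(\ell,2|P|/\ell)$ is good, then $P$ is good.
\end{itemize}
\end{lem}

\begin{proof}
In each part, let $Q$ be a translate of $kP$, where $k>0$.

(a) We may assume that $p$ and $q$ are integers. Let $s=pqs'$ with $s'\ge10$, and suppose that $V(Q)$ is not $(s,m)$-empty.
Then some nonzero $f\in V(Q)$ has multiplicity at least $m$ at the $s$ preimages of $s'$ very general points under
$(x,y)\mapsto(x^p,y^q)$. After multiplying by a monomial, $f\in V(kP)$. The product of the polynomials $f(\zeta x,\eta y)$,
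over $\zeta^p=\eta^q=1$, has the form $g(x^p,y^q)$. Here $\deg g\le pqk$, and $g$ has multiplicity at least $pqm$ at the $s'$ points.
Theorem \ref{nagata} gives $k\ge m\sqrt{s'}$, that is, $sm^2\le2|Q|$.

(b) Suppose that both halves are $s$-good, and that $2sm^2>2|Q|$. Let $S_1$ be the set of lattice points in one closed half of $Q$,
and let $S_2$ be the set of remaining lattice points of $Q$. The monomials with exponents in $S_i$ span an $(s,m)$-empty space;
let $Y_i$ be a set of $s$ points witnessing this. Choose a nonconstant affine function $\psi(\nu)=c_0+c_1\nu_1+c_2\nu_2$,
with integer coefficients, which is negative on $S_1$ and positive on $S_2$. Let $t\in\CC^*$ act on the torus
as $(t^{c_1},t^{c_2})$.

A Laurent polynomial $\sum a_\nu x^{\nu_1}y^{\nu_2}$ has multiplicity at least $m$ at $z\in(\CC^*)^2$ if and only if
$\sum a_\nu\nu_1^i\nu_2^jz^\nu=0$ for all $i+j<m$. Form the matrix of these conditions on $V(Q)$ at the points of
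$tY_1\cup t^{-1}Y_2$. Multiply the rows from $tY_1$ by $t^{c_0}$, the other rows by $t^{-c_0}$, and column $\nu$ by
$t^{|\psi(\nu)|}$. The entries in the two groups of rows become constants times $t^{|\psi(\nu)|+\psi(\nu)}$ and
$t^{|\psi(\nu)|-\psi(\nu)}$ respectively. As $t\to0$, the matrix tends to a block diagonal matrix whose blocks are the
conditions for $S_1$ at $Y_1$ and for $S_2$ at $Y_2$. Both blocks are injective, so $V(Q)$ is $(2s,m)$-empty.
Thus $P$ is $2s$-good.

(c) We may assume that $k=1$ and that the side or segment is horizontal. Then $Q$ has height $h=2|Q|/\ell$.
No horizontal slice of $Q$ is longer than $\ell$, and for $0\le i\le\ell$ the heights of the slices of length at least $i$
fill an interval of length $h(1-i/\ell)$.

Multiplying by a monomial, we may assume $V(Q)\subset\CC[x,y]$. Let $f=\sum_nf_n(x)y^n$ be a nonzero element of $V(Q)$.
Expand $f$ in powers of $x-1$ and $y-1$, and let $(x-1)^i(y-1)^j$ be the term for which $i$ is least and, subject to this, $j$ is least.
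The order of a nonzero $f_n$ at $x=1$ is at most the length of the slice at height $n$. So the coefficient of $(x-1)^i$ in $f$ is a
polynomial in $y$ with at most $h(1-i/\ell)+1$ terms. By the Vandermonde determinant, the order of a nonzero polynomial at $y=1$ is
less than its number of terms. Hence $j\le h(1-i/\ell)$, that is, $(i,j)\in\Delta(\ell,h)$.
Since $|\Delta(\ell,h)|=|Q|$, the result follows from Lemma \ref{initial} in the variables $x-1$ and $y-1$.
\end{proof}

\begin{prop}\label{trapezoid}
Let $v_1,v_2\in\QQ^2$ be linearly independent, and let $0<\tau<1$ with $\tau^2\in\QQ$. Then the trapezoid
$$P=\{t_1v_1+t_2v_2:\ t_1,t_2\ge0,\ \tau\le t_1+t_2\le1\}$$
is good.
\end{prop}

\begin{proof}
The area $|P|=(1-\tau^2)|\det(v_1,v_2)|/2$ is rational. Let $z=\frac{1-\tau}2v_1+\frac{1+\tau}2v_2$, and cut $P$ along the
line through $\tau v_1$ and $z$. One piece is the triangle with vertices $\tau v_1,v_1,z$. It has area $|P|/2$, and one of its sides is
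$(1-\tau)v_1$. The other piece is the quadrilateral with vertices $\tau v_1,z,v_2,\tau v_2$, and one of its diagonals is
$z-\tau v_2=\frac{1-\tau}2(v_1+v_2)$. The lattice lengths of this side and this diagonal are rational multiples of $1-\tau$.

By Lemma \ref{moves}(b) and (c), it is therefore enough to show that $\Delta(p(1-\tau),q(1+\tau))$ is good for all positive rational $p$ and $q$.
This triangle has rational area, and its hypotenuse contains the rational point $\frac{1-\tau^2}2(p,q)$.
The segment from the origin to this point has rational lattice length, and cuts the triangle into two triangles.
We conclude by Lemma \ref{moves}(c) and (a).
\end{proof}

\section{Points on Lines and Curves}\label{lines}

We now construct the schemes needed for Theorem \ref{main}. Fix rational numbers $u\ge0$ and $D>0$ such that
$$\xi=u+\sqrt D$$
lies strictly between $1/2$ and $1$. For a rational number $a$ with $\xi<a<1$, let $\lambda=\sqrt D/(a-u)$, so that $0<\lambda<1$.
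For a rational number $\mu$ with $0<\mu<\lambda$, define the positive rational numbers
$$\omega=u+\mu(a-u)\quad\hbox{and}\quad\sigma=(\lambda^2-\mu^2)a(a-u).$$
Note that $\omega<\xi$. Taking $a$ near $\xi$ and then $\mu$ near $\lambda$, we can make
\begin{equation}\label{limit}
(a,\mu,\omega,\sigma)\hbox{ as close as we like to }(\xi,1,\xi,0).
\end{equation}

A {\it column} is a scheme $m(p_1+\cdots+p_k)$, where the $p_i$ are distinct points on a vertical line of the affine plane
$\CC^2\subset\pr2$. Its {\it weight} is $m$ and its {\it height} is $mk$. Given a positive integer $b$, we consider two sums of columns,
all on different lines:
\begin{itemize}
\item[$\bullet$] $Z_1$, whose columns have height $ab$ and total weight $ub$;
\item[$\bullet$] $Z_2$, whose columns have height $\mu ab$ and total weight $\mu(a-u)b$.
\end{itemize}
The individual weights and the positions of the points are arbitrary.

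\begin{lem}\label{columns}
Fix $a$ and $\mu$, let $b$ be sufficiently divisible, and let $Z_1$ and $Z_2$ be as above. Form $Z$ from $Z_1+Z_2$ by deleting
$n\ge0$ points of multiplicity 1 from $Z_2$ and adding $n+\sigma b^2$ very general points. Then $\gamma(I(Z))=\xi b$.
If moreover all elements of $I(Z)_{b-1}$ vanish at one of the deleted points, then $\rho_a(I(Z))\ge1/\xi$.
\end{lem}

\begin{proof}
Let $P$ be the trapezoid of Proposition \ref{trapezoid} for $v_1=(a-u,0)$, $v_2=(-u,a)$ and $\tau=\mu/\lambda$.
Then $2|\lambda P|=\sigma$. We take $b$ so divisible that $s=\sigma b^2$ is an integer for which $P$ is $s$-good.

We first show that $I(kZ)_d=0$ whenever $d<k\xi b$. By semicontinuity we may move $n$ of the very general points
to the deleted positions, and so assume $n=0$. Let $V$ be the space of polynomials of degree at most $d$ vanishing on $k(Z_1+Z_2)$.
We must show that $V$ is $(s,k)$-empty.

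For $0\ne f\in V$, let $j$ be the degree of $f$ in $y$, and let $i$ be the degree of the coefficient of $y^j$.
Consider a column of weight $m$ and height $h$, and suppose that the equation of its line divides $f$ exactly $c$ times.
The quotient restricts to a nonzero polynomial of degree at most $j$ on the line, with order at least $km-c$ at $h/m$ points.
Hence $c\ge m(k-j/h)$. Also, $i$ is at least the sum of the numbers $c$ over any set of columns. Now write
$$(i,j)=kb\big((u,0)+t_1v_1+t_2v_2\big).$$
Clearly $t_2\ge0$. Summing over the columns of $Z_1$ gives $i\ge kbu(1-t_2)$, so $t_1\ge0$.
Summing over all columns gives $i\ge kbu(1-t_2)+kb(a-u)(\mu-t_2)$, so $t_1+t_2\ge\mu$.
Choose $\lambda'$ with $0<\lambda'<\lambda$ and $d\le kb(u+\lambda'(a-u))$. Then $i+j\le d$ gives $t_1+t_2\le\lambda'$.
Since $\tau\lambda'<\mu$, the point $(i,j)$ lies in $Q=kb((u,0)+\lambda'P)$.
As $2|Q|<sk^2$, Lemma \ref{initial} shows that $V$ is $(s,k)$-empty.

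Thus $\gamma(I(Z))\ge\xi b$ for every $n$, so $\xi bL-E_Z$ is not big. Let $C$ be $1-\lambda$ times the sum of the
proper transforms of the lines of $Z_1$, counted with their weights. Its class is $(1-\lambda)(ubL-E_{Z_1})$.
Since $\xi=\lambda a+(1-\lambda)u$, the class $T=\xi bL-E_Z-C$ is
$$T=\lambda(abL-E_{Z_1})-(E_Z-E_{Z_1}).$$
The squares of the multiplicities in a column add up to its weight times its height, so
$$T^2=\lambda^2a(a-u)b^2-\mu^2a(a-u)b^2-\sigma b^2=0.$$
Suppose $T\cdot G<0$ for some curve $G$. For small $\epsilon>0$, the class $T-\epsilon G$ has positive square and meets $L$
positively, so it is big. Then $T+C$ is big too, a contradiction. Hence $T$ is nef. It follows that $tL-E_Z$ is big for
$t>\xi b$, so $\gamma(I(Z))=\xi b$. The deleted points do not lie on $C$, so the last claim follows from Lemma \ref{bounds}(c).
\end{proof}

\begin{prop}\label{fat}
Let $\theta\in(0,1]$ be a rational number such that
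\begin{equation}\label{theta}
\xi+\theta u<1<(1+\theta)\xi\quad\hbox{and}\quad(1+\theta)\xi^2<1.
\end{equation}
Then there is a fat point subscheme $Z$ with $\rho(I(Z))=\rho_a(I(Z))=1/\xi$. If $\theta=1$, then $Z$ can be taken to be reduced.
\end{prop}

\begin{proof}
By \eqref{limit} we can choose $a$ and $\mu$ so that
\begin{equation}\label{ineqs}
a+\theta u<1,\qquad\mu a+\theta\omega>1,\qquad(1+\theta)a^2+2\sigma<1.
\end{equation}
Let $d$ be a common denominator of $a$, $\mu a$, $(1-\theta)u$ and $(1-\theta)\mu(a-u)$, and let $b$ be large and sufficiently divisible.
In each of $Z_1$ and $Z_2$, let the fraction $\theta$ of the total weight be carried by {\it thin} columns, of weight 1, and the rest by
{\it thick} columns, of weight $b/d$. There are $\theta\omega b$ thin columns. There are at most $ad$ thick columns, each supported at no
more than $ad$ points. In a thin column of height $h$, put the points at $y=1,\ldots,h$.

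Let $z_1,\ldots,z_n$ be the points of the thin columns of $Z_2$. Choose very general points $z_1',\ldots,z_n'$ and a set $Y$ of
$\sigma b^2$ further very general points. For $0\le i\le n$, set
$$W_i=Z_1+Z_2+Y-(z_1+\cdots+z_i)+(z_1'+\cdots+z_i').$$

The scheme $W_0$ is not independent in degree $b-1$. Indeed, it contains a grid with $p=\theta\omega b$ columns and $q=\mu ab$ rows.
By the Cayley--Bacharach theorem \cite{EGH}, such a complete intersection is not independent in degree $p+q-3$,
and $p+q-3\ge b-1$ by \eqref{ineqs}.

We claim that $W_n$ is independent in degree $b-1$. A column of weight $m$ and height $h$ has length $h(m+1)/2$.
So by \eqref{ineqs} the length of $W_n$ is at most
$$\frac{ab}2(\omega b+\theta\omega b+ad)+\sigma b^2<\binom{b+1}2=\dim R_{b-1}.$$
A general point imposes one condition on any nonzero space of forms. It is therefore enough to prove the claim for the
scheme consisting of the thin columns of $Z_1$ and all the thick columns.

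We use the usual residual sequence: a scheme which meets a line in length at most $t+1$ is independent in degree $t$ if its
residual with respect to the line is independent in degree $t-1$. Passing to the residual lowers the multiplicities on that line by 1.
By \eqref{ineqs}, $b-1\ge\theta ub+ab+ad$. The $\theta ub$ thin columns of $Z_1$ have $ab$ points each, so we can remove them one at a time.
This leaves the thick columns, with multiplicities $m=b/d$, in a degree at least $ab+ad=ad(m+1)$.
There are at most $ad$ of them, and each meets its line in length at most $adm$. Taking residuals once with respect to each of these lines
leaves multiplicities $m-1$ in a degree at least $adm$. Repeating until the multiplicities are 0 proves the claim.

Now let $i\ge1$ be least such that $Z=W_i$ is independent in degree $b-1$, and let $W=W_i-z_i'$.
Then $W$ is independent in degree $b-1$, but $W+z_i=W_{i-1}$ is not. So every element of $I(W)_{b-1}$, and in particular
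every element of $I(Z)_{b-1}$, vanishes at $z_i$. Lemmas \ref{columns} and \ref{bounds}(a) give
$1/\xi\le\rho_a(I(Z))\le\rho(I(Z))\le b/\gamma(I(Z))=1/\xi$.
\end{proof}

For the asymptotic resurgence we need only global generation, and then the thick columns can be avoided.

\begin{prop}\label{reduced}
There is a reduced finite set $Z$ with $\rho_a(I(Z))=1/\xi$.
\end{prop}

\begin{proof}
Fix an integer $k>1/(1-\xi)$. By \eqref{limit} we can choose $a$ and $\mu$ so that
\begin{equation}\label{ineqs2}
\begin{gathered}
1-\omega<\mu a,\qquad \frac1k+(k+1)(1-\mu)a<1-\mu a,\\
2u(1-\mu)a+2\sigma<(1-\mu a)^2.
\end{gathered}
\end{equation}
Let $b$ be large and sufficiently divisible, and set $p=\omega b-1$, $q=\mu ab$ and $h=(1-\mu)ab$. Note that $0<b-p<q<b$.

The integer points $(i+l,\,j+kl)$ with $0\le i<b/k$, $0\le j<k$ and $0\le l<h$ lie on $b$ parallel lines, with $h$ points on each.
They are contained in a grid of size $(b/k+h)\times kh$. So they are independent in degree $b/k+(k+1)h$, and hence, by \eqref{ineqs2},
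in degree $b-1-q$. Let $Y_1$ consist of the points on $ub$ of these lines, and change coordinates so that the lines are vertical.

Choose $q$ horizontal lines missing $Y_1$, and let $G$ be the product of their equations. Let $Z_1$ consist of $Y_1$ and the zeros of $G$
on the $ub$ vertical lines. Let $Z_2$ consist of the zeros of $G$ on $\mu(a-u)b$ further vertical lines.
There are $p+1$ columns in all. In one column of $Z_2$, keep a set $Y_2$ of $b-p$ points and delete the others.
Then add very general points as in Lemma \ref{columns} to obtain $Z$.
Let $F$ be the product of the equations of the other $p$ vertical lines. Thus $Z$ is the disjoint union of the grid $\Gamma$ defined by
$(F,G)$ and a set $Y$, which consists of $Y_1$, $Y_2$ and the very general points.

An element of $I(Z)_{b-1}$ has the form $AF+BG$ with $\deg A=b-1-p$. On $Y_2$ we have $G=0$ and $F\ne0$, so $A$ vanishes on $Y_2$, and
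hence on the line containing it. Therefore $AF+BG$ vanishes at the deleted points, and $\rho_a(I(Z))\ge1/\xi$ by Lemma \ref{columns}.

The forms $AF$ of degree $b-1$ vanish on $Y_1$ and take arbitrary values on $Y_2$. The forms $BG$ of degree $b-1$ vanish on $Y_2$ and take
arbitrary values on $Y_1$. By \eqref{ineqs2}, the number of points of $Y$ is
$$ubh+q+\sigma b^2\le\dim R_{b-1-q}\le\dim(F,G)_{b-1}.$$
So $Y$ imposes independent conditions on $(F,G)_{b-1}$. Let $\mathcal K$ be the kernel of the surjection
$\OO(-p)\oplus\OO(-q)\to\II_\Gamma\to\OO_Y$. We have just shown that $H^1(\mathcal K(b-1))=0$, and $H^2(\mathcal K(b-2))=0$ because $p,q<b$.
Thus $\mathcal K(b)$ is globally generated, and so is its quotient $\II_Z(b)$.
Lemmas \ref{bounds}(b) and \ref{columns} give $\rho_a(I(Z))\le1/\xi$.
\end{proof}

To obtain reduced sets with small rational resurgence we use points on a smooth curve.
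For $c=2$ the next result recovers the value $(n+1)/n$ of \cite[Theorem 3.4]{BH2}.

\begin{prop}\label{curve}
Let $b$ and $c\ge2$ be integers such that $n=bc-\binom c2\ge c^2$. Let $I$ be the ideal of a set $Z$ of $n$ general points on a smooth
plane curve of degree $c$. Then $\rho(I)=\rho_a(I)=bc/n$.
\end{prop}

\begin{proof}
Let $F$ define the curve, and let $C$ be its proper transform. Since $n=\dim(R/(F))_{b-1}$ and the points are general,
$Z$ is independent in degree $b-1$ and $I_{b-1}=(F)_{b-1}$. The class $\frac ncL-E_Z=C+(\frac nc-c)L$ is orthogonal to $C$, so it is nef.
Applying Lemma \ref{bounds}(c) at any other point of the curve, with the zero divisor, gives $\rho_a(I)\ge bc/n$.

For the reverse bound we show, by induction on $r$, that $mn\ge rbc$ implies $I^{(m)}\subseteq I^r$. The case $r=0$ is trivial.
Let $f\in I^{(m)}_t$, and note that $m\ge r$. If $t\ge rb$, then $f\in I^r$ by Lemma \ref{bounds}(a).
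If $t<rb$, then $tc<mn$, so $F$ divides $f$ by B\'ezout's theorem. Now $f/F\in I^{(m-1)}$ and $(m-1)n\ge(r-1)bc$.
Hence $f/F\in I^{r-1}$, and so $f\in I^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of (b) and (c) implies (a), and (a) implies (d) by Theorem \ref{necessary}. Assume (d).
A single point has $\rho(I)=\rho_a(I)=1$, so we may assume that $\xi=1/\rho$ lies strictly between $1/2$ and $1$.
If $\xi$ is rational we take $u=0$ and $D=\xi^2$, so in every case $D>0$. Then (c) is Proposition \ref{reduced}.
Since $u<\xi$ and $1/2<\xi<1$, every rational $\theta$ slightly larger than $(1-\xi)/\xi$ lies in $(0,1)$ and satisfies \eqref{theta}.
So (b) follows from Proposition \ref{fat}.

Finally, let $\xi$ be rational. If $\xi\le2/3$, then $\theta=1$ satisfies \eqref{theta}, and Proposition \ref{fat} gives a reduced set.
If $\xi>2/3$, take $b$ large and divisible and let $c=2(1-\xi)b+1$. Then $bc-\binom c2=\xi bc\ge c^2$, and Proposition \ref{curve} applies.
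\end{proof}

\section{Fat Points of Resurgence One}\label{one}

The two alternatives of Theorem \ref{gap} correspond to the two possible values of the analytic spread of $I$.
That $\rho_a(I)=1$ forces the analytic spread to be 2 is shown in \cite{HKZ}; the first half of the proof makes this quantitative.
The second half is an unmixedness argument of a kind familiar from the theory of reductions \cite{HS}.

\begin{proof}[Proof of Theorem \ref{gap}]
We may assume that all $m_i$ are positive. Let $\mathcal F=\bigoplus_{r\ge0}I^r/MI^r$.

First suppose $\dim\mathcal F\ge3$. Then among any homogeneous generators of $I$ there are three, $f_1,f_2,f_3$, whose classes in
$\mathcal F$ are algebraically independent. Let $d_j=\deg f_j$. Choose coordinates so that $x_0$ vanishes at no $p_i$, and let
$g_j=f_j/x_0^{d_j}$.

The terms of degree $m_i$ in the Taylor expansions of $g_1,g_2,g_3$ at $p_i$ are three binary forms.
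Unless they are all zero, they map $\pr1$ to a point or to a plane curve of degree at most $m_i$. So in any case some nonzero ternary form
$\Phi_i$ of degree $m_i$ vanishes on them. The polynomial $\Phi_i(g_1,g_2,g_3)$ has multiplicity at least $m_im_j$ at each $p_j$,
and at least $m_i^2+1$ at $p_i$. Hence $\Phi=\prod_i\Phi_i^{m_i}$ is a nonzero form of degree $e$, and $\Phi(g_1,g_2,g_3)$ has
multiplicity at least $(e+1)m_j$ at each $p_j$.

Let $c_\nu$ be the coefficients of $\Phi$, put $d(\nu)=\sum_j\nu_jd_j$, and let $d$ be the largest $d(\nu)$ with $c_\nu\ne0$. Then
$$f=\sum_\nu c_\nu\,x_0^{d-d(\nu)}f_1^{\nu_1}f_2^{\nu_2}f_3^{\nu_3}$$
lies in $I^{(e+1)}\cap I^e$. Its class in $I^e/MI^e$ is a nonzero polynomial in the classes of $f_1,f_2,f_3$, so it is not nilpotent in
$\mathcal F$. Thus for every $k$ we have $f^k\in I^{((e+1)k)}$ but $f^k\notin MI^{ek}$, and in particular $f^k\notin I^{ek+1}$.
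If $m/r<(e+1)/e$, then for $t\gg0$ there is a $k$ with $mt\le(e+1)k$ and $ek+1\le rt$, so $I^{(mt)}\not\subseteq I^{rt}$.
Hence $\rho_a(I)\ge(e+1)/e$.

Now suppose $\dim\mathcal F\le2$. Since $I^r$ and $I^{(r)}$ are homogeneous, we may compare them in $S=R_M$.
There $I$ has a reduction $J=(f,g)$ \cite[Proposition 8.3.7]{HS}. It has the same radical as $I$, so $f,g$ is a regular sequence,
and the associated primes of $S/J$ are the ideals $\mathfrak p_i=I(p_i)S$. Each $J^r/J^{r+1}$ is free over $S/J$, so
$J^r/J^rI$ is free over $S/IS$. Therefore the associated primes of $S/J^rI$ are among the $\mathfrak p_i$.

Localize at $\mathfrak p=\mathfrak p_i$, and write $m=m_i$. We obtain a regular local ring of dimension 2 in which $J$ is a reduction of
$\mathfrak p^m$. So the classes of $f$ and $g$ in $\mathfrak p^m/\mathfrak p^{m+1}$ are coprime binary forms of degree $m$.
The ideal of two such forms contains all forms of degree at least $2m-1$. By Nakayama's lemma, $J\mathfrak p^m=\mathfrak p^{2m}$,
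and hence $J^r\mathfrak p^m=\mathfrak p^{(r+1)m}$. Thus $I^{(r+1)}S\subseteq J^rI$ holds at every associated prime of $S/J^rI$.
We conclude that $I^{(r+1)}S\subseteq J^rI\subseteq I^{r+1}S$ for all $r\ge0$.
\end{proof}

\section{Examples and Questions}\label{quests}

In \cite[Section 4]{HKZ} it is asked, for fat points in $\pr N$, whether $\rho(I)=1$ implies that all powers of $I$ are symbolic,
and whether $\rho_a(I)=1$ implies $\rho(I)=1$. Both implications fail in higher dimension, by the following cone construction.

Let $K\subset\CC[x_0,\ldots,x_{N-1}]$ be the ideal of a reduced finite set $Y$ in the hyperplane $x_N=0$ of $\pr N$, and suppose that $K$ is
generated in degrees at most $a$. Let $p=(0:\cdots:0:1)$ and $I=I(Y+ap)$. Expanding in powers of $x_N$ gives
\begin{equation}\label{cone}
I^{(m)}=\bigoplus_{j\ge0}x_N^j\,\big(K^{(m-j)}\big)_{\ge am}\quad\hbox{and}\quad
I^r=\bigoplus_{j\ge0}x_N^j\,\big(K^{r-j}\big)_{\ge ar},
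\end{equation}
where powers with non-positive exponent are the unit ideal. The second formula follows from the case $m=1$ of the first,
because $(K_{\ge a})^k=(K^k)_{\ge ak}$.

\begin{Ex}
Let $N\ge3$, and let $J\subset\CC[x_0,x_1,x_2]$ be the ideal of seven general points. It is generated by three cubics.
Take $K=J+(x_3,\ldots,x_{N-1})$ and $a=3$. The proof of \cite[Proposition 4.3]{BH2} shows that $J^{(k)}_t=J^k_t$ for $t\ge3k+1$.
Expanding in $x_3,\ldots,x_{N-1}$, we see that the same holds for $K$. By \eqref{cone}, $I^{(r+1)}\subseteq I^r$ for all $r$, so $\rho(I)=1$.
On the other hand, for $r\ge2$,
$$\dim J^{(r)}_{3r}\ge\binom{3r+2}2-7\binom{r+1}2=r^2+r+1>\binom{r+2}2\ge\dim J^r_{3r}.$$
Hence $I^{(r)}\ne I^r$ for every $r\ge2$.
\end{Ex}

\begin{Ex}
Let $N\ge4$, and let $J=(x_0(x_1^3-x_2^3),\,x_1(x_2^3-x_0^3),\,x_2(x_0^3-x_1^3))$. This is the ideal of twelve points of $\pr2$, and by \cite{DST}
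the form $f=(x_0^3-x_1^3)(x_1^3-x_2^3)(x_2^3-x_0^3)$ lies in $J^{(3)}$ but not in $J^2$. Choose a quartic $h(x_0,x_1,x_2)$ vanishing at none of
the twelve points. Let $K'=(x_3^4-h,x_4,\ldots,x_{N-1})$, and take $K=J+K'$ and $a=4$. Then $K$ is the ideal of 48 points.

The quotient by $J^2+K'$ is free over $\CC[x_0,x_1,x_2]/J^2$ with basis $1,x_3,x_3^2,x_3^3$. So the form $x_3^3f\in K^{(3)}_{12}$ is not in $K^2$.
By \eqref{cone}, $I^{(3)}\not\subseteq I^2$, and $\rho(I)\ge3/2$. However, by \cite{CHT} there is an integer $c\ge0$ with
$\reg(K^k)\le4k+c$ for all $k$, so $K^{(k)}_t=K^k_t$ for $t\ge4k+c$. Thus $I^{(r+c)}\subseteq I^r$ for all $r$, and $\rho_a(I)=1$.
\end{Ex}

For reduced sets in the plane, Theorem \ref{main} determines all asymptotic resurgences and all rational resurgences, but not all
irrational resurgences. Proposition \ref{fat} with $\theta=1$ realizes $1/\xi$, for $\xi=u+\sqrt D$, when $1/2<\xi<1/\sqrt2$ and $\xi+u<1$.
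For the other irrational values our construction uses fat points.

\begin{Ques}
Is every number satisfying condition (d) of Theorem \ref{main} the resurgence of a reduced finite subset of $\pr2$?
In particular, is this so for $\sqrt q$ when $q>1$ is rational and close to 1?
\end{Ques}

\end{document}
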